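\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\main}{\textup{\textsf{RandomOrderMakespan}}\xspace}
\newcommand{\pack}{\textup{\textsf{Pack}}\xspace}
\newcommand{\finish}{\textup{\textsf{Finish}}\xspace}
\newcommand{\placelarge}{\textup{\textsf{PlaceLarge}}\xspace}

\title{Online Makespan Minimization in Random Order\\ with an Unknown Number of Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
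We study how to assign a stream of jobs to $m$ identical machines so as to minimize the makespan, when the jobs come in uniformly random order and their number is not known. Albers and Janke gave an algorithm that is $1.8478$-competitive with probability tending to $1$ as $m$ grows, and showed that no deterministic algorithm has such a guarantee with a ratio below $\frac32$. We close this gap by giving a deterministic poly-time algorithm whose makespan is at most $(\frac32+o(1))\,\OPT$ with probability $1-o(1)$, and also in expectation.

The algorithm follows the learn-and-pack approach that Mellou, Molinaro and Zhou used for demand scheduling with failovers: it solves a configuration LP on the past jobs and uses the solution as a template for the future ones. Since the input may end at any moment, the template has to be good at every degree of filling. We show by a minimax argument that such a template can be mixed from optimal LP solutions for different capacities, with machines to spare, unless at some point almost every machine needs a large job of its own. That case is handled by an exact counting argument.
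\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}
\clearpage

\section{Introduction}

A basic task in operating a pool of identical servers is to spread the incoming work so that no server is overloaded. Each job has to be placed on arrival, and the operator usually knows neither the sizes of the future jobs nor how many there will be. Against an adversary who also controls the arrival order, a deterministic algorithm can do little better than Graham's greedy rule~\cite{Graham}, which loses a factor of $2$. The hard inputs are carefully ordered, however, and it is natural to ask what can be achieved when the order is random.

Formally, there are $m$ identical machines, and an adversary chooses a set of $n$ jobs with positive sizes. The jobs are presented in uniformly random order, and $p_j$ denotes the size of the $j$th one. The algorithm knows $m$ but \emph{does not know $n$}. It must assign each job irrevocably to a machine before seeing the next. The \emph{load} of a machine is the total size of its jobs, and the goal is to minimize the \emph{makespan}, which is the largest load. We write $\OPT$ for the optimal offline makespan.

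Albers and Janke~\cite{AJ20} call an algorithm \emph{nearly $c$-competitive} if it is $O(1)$-competitive on every order and has makespan at most $(c+o(1))\,\OPT$ with probability $1-o(1)$. Here the $o(1)$ terms vanish as $m\to\infty$, uniformly over all sets of jobs. Such an algorithm is also $(c+o(1))$-competitive in expectation. They proved that the best $c$ for a deterministic algorithm lies between $\frac32$ and $1.8478$.

In random order the past predicts the future, so one would like to plan a schedule in advance and let the arriving jobs fill its slots. Two examples show what stands in the way.

\begin{example}\label{ex:nested}
One third of the volume consists of jobs of size $1$, and the rest consists of very small jobs. While the average load $L$ is between $1$ and $2$ we have $\OPT\approx L$. Consider two plans, each optimal for some length of the input.
\begin{itemize}
\item \textbf{Planning for $L=\frac32$.} Every machine is filled up to $\frac32$. If the input runs slightly longer, a unit job completes at time about $\frac52$, and the ratio is about $\frac53$.
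\item \textbf{Planning for $L=2$.} One third of the machines get two unit jobs each, and the others get the small jobs. If the input ends when $L$ is slightly above $1$, some machine already has two unit jobs, and the ratio is about $2$.
\end{itemize}
\end{example}

\begin{example}\label{ex:exact}
A job larger than all previous ones can arrive late, so we would like to keep a few machines empty for it. But if the input consists of exactly $m$ unit jobs, keeping even one machine empty gives ratio $2$.
\end{example}

Thus a plan must work for all lengths of the input simultaneously, and there are inputs on which it cannot waste a single machine.

\subsection{Our results}

Our main result is that the ratio $\frac32$ can be attained.

\begin{thm}\label{thm:main}
For every sufficiently small $\e>0$ there are a number $m_0=\mathrm{poly}(1/\e)$ and a deterministic online algorithm such that the following holds for all $m\ge m_0$ and all sets of jobs. With probability $1-O(\e)$ over the arrival order, the makespan is at most $(\frac32+O(\e))\,\OPT$.\footnote{All constants hidden in $O(\cdot)$ are absolute.} On every order, it is at most $6\,\OPT$. The algorithm does not know $n$.
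\end{thm}

The only expensive step of the algorithm is solving LPs with $\exp(O(\e^{-2}\log\frac1\e))$ variables. Taking $\e\approx(\log m)^{-1/3}$, and using the greedy rule for small $m$, gives a single poly-time algorithm that is nearly $\frac32$-competitive. This improves the ratio $1.8478$ of~\cite{AJ20}, both with high probability and in expectation. It is also below the ratio $1.535$ that Albers and Janke~\cite{AJ21} obtained with $n$ given in advance.

Together with the lower bound of~\cite{AJ20}, Theorem~\ref{thm:main} shows that \emph{the optimal nearly competitive ratio is exactly $\frac32$}. By conditioning on the multiset of sizes, the theorem also applies to i.i.d.\ jobs from an unknown distribution. For completeness we record a routine extension of the lower bound, which shows that neither randomization nor knowledge of the distribution helps (Appendix~\ref{app:lower}).

\begin{thm}\label{thm:lower}
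For every $m\ge2$ there is a size distribution with the following property. For every randomized online algorithm that does not know $n$, there is an $n$ such that on $n$ i.i.d.\ jobs its makespan is at least $\frac32\OPT$ with probability at least $\frac1{20}$. Consequently the same holds for some fixed set of jobs in random order.
\end{thm}

If only the expected makespan matters, the best deterministic ratio as $m\to\infty$ now lies between the lower bound $\frac43$ of~\cite{AJ20} and $\frac32$; we do not determine it. We have not tried to optimize $m_0$, which is very large.

\subsection{Technical Overview}

Our starting point is the stochastic algorithm of Mellou, Molinaro and Zhou~\cite{MMZ} for demand scheduling with failovers. It turns a solution of a configuration LP for the observed demands into a template for the coming ones, and its analysis uses that the LP scales linearly with the instance. Each new template is put on new machines, and $o(m)$ machines are lost along the way. For the makespan objective the same machines must serve at all times, and by Example~\ref{ex:exact} lost machines can be costly.

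\paragraph{When to Learn {\normalfont(Section~\ref{sec:main})}.}
Planning matters only while the average load is comparable to the largest job. As long as it is much smaller we schedule greedily, which puts at most one significant job on each machine. When it reaches a small constant times the largest size, we have seen $\Omega(m)$ jobs and most machines are still almost empty. At this point we build a template. Once the template is used up we return to an almost greedy rule, which saves the lightest machines for exceptionally large jobs.

\paragraph{Nested Templates {\normalfont(Section~\ref{sec:templates})}.}
Let the largest observed size be $1$. Let $\tau(C)$ be the volume per machine that the configuration LP can pack within capacity $C$. To overcome Example~\ref{ex:nested} we want one template that, for every $C\in[1,2]$, holds a little more than $\tau(C)$ below height $\frac32C$. By linearity we may mix templates, so this is a zero-sum game in which we choose a template and the opponent chooses $C$.

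Suppose the opponent draws $C$ from a distribution $\pi$. We answer with two stacked optimal packings of capacity $D$, where $D$ is drawn with probability proportional to $\pi(D)\tau(D)$. With this weighting, the symmetrized payoff for each pair $C,D$ is bounded below by a square, so the value of the game is non-negative. By examining when the squares vanish we show that the value is bounded away from zero, unless the instance is \emph{saturated}: for some capacity $a$, almost every bin of the LP solution contains a job larger than $\frac34a$.

\paragraph{Following the Templates {\normalfont(Section~\ref{sec:online})}.}
If the value is bounded away from zero, the surplus pays for the sampling errors and for a reserve of almost empty machines. Saturated instances resemble Example~\ref{ex:exact}. For them we use two layers of an optimal packing and stop each layer slightly early. Between the layers we make sure that the first $m$ jobs larger than $\frac12$ land on distinct machines, and that the smallest of these jobs stay essentially alone. Their machines then take over the role of the reserve.

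\subsection{Related work}

For adversarial order and large $m$, Fleischer and Wahl~\cite{FW} gave a deterministic $1.9201$-competitive algorithm, and Rudin~\cite{Rudin} proved a deterministic lower bound of $1.88$. Osborn and Torng~\cite{OT} showed that the ratio of the greedy rule tends to $2$ even in random order.

The closest works to ours are those of Albers and Janke~\cite{AJ20,AJ21}. We take three ideas from~\cite{AJ20}: using the largest job seen so far as a lower bound that is learned early, choosing among three machines by rank so as to protect the lightest ones, and carrying out a worst-case analysis on a class of typical orders. Our Lemma~\ref{lem:typical} is a uniform version of their Load Lemma. In~\cite{AJ21} they use a sample to plan the placement of the critical jobs. There $n$ is known, so the plan can aim at the final instance, and the difficulty of Example~\ref{ex:nested} does not arise.

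Packing future items into the slots of past ones goes back to Rhee and Talagrand~\cite{RT}, on whose work~\cite{MMZ} builds. Related schemes for Bin Packing appear in~\cite{AKS,ADKS}. The papers~\cite{RT,MMZ} assign items to slots by an online monotone matching. Since we can afford to enlarge jobs by a factor $1+\e$, we instead round the sizes, as in offline approximation schemes~\cite{HS}, and match equal sizes. The configuration LP is due to Gilmore and Gomory~\cite{GG}. Grouping tiny jobs into blocks is standard, and is also done in~\cite{MMZ}.

\section{Ratio $\frac32$ in the Random-Order Model}\label{sec:main}

In this section we present the algorithm and prove Theorem~\ref{thm:main}, up to the subroutine that builds and follows the templates. We may assume that $1/\e$ is an integer. Set
\[
\beta=\e^2,\qquad \alpha=\e^5,\qquad \rho=\e^8,\qquad \delta=\e^{11},\qquad \gamma=\e^{34},\qquad \eta=\e^{37},
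\]
and assume $m\ge m_0:=\eta^{-31}$. We use without comment inequalities between these quantities that hold for small $\e$.

The algorithm rounds each size up to an integer power of $1+\e$. This increases $\OPT$ by a factor of at most $1+\e$, and \emph{from now on sizes, loads and $\OPT$ refer to the rounded instance}. Define
\[
L_j=\frac1m\sum_{i\le j}p_i,\qquad Q_j=\max_{i\le j}p_i .
\]
Both are non-decreasing in $j$ and at most $\OPT$. A job \emph{starts} at the load its machine has just before receiving it, and \emph{completes} at the load just after. We call it \emph{safe} if it completes by $(\frac32+10\e)\OPT$.

\subsection{Algorithm}

The algorithm alternates between sampling phases and packing phases. It uses a procedure \pack that is defined in Section~\ref{sec:online}.

\paragraph{\main:} Begin in a sampling phase. When job $j$ arrives:
\begin{enumerate}
\item If we are in a packing phase and $L_j\le\eta^2Q_j$, end the phase and begin a sampling phase with job $j$.
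\item If we are in a sampling phase, put $j$ on a least loaded machine. If $L_j>\eta Q_j$, a packing phase begins with the next job. Its \emph{sample} consists of all of the first $s:=j$ jobs, and its \emph{scale} is $q:=Q_j$.
\item Otherwise $j$ belongs to a packing phase. The jobs of the phase are placed by \pack until it stops, and by \finish from then on. Besides stopping on its own, \pack is stopped before placing $j$ if $L_j>3q$, if one of its instructions cannot be carried out, or if $j$ would start later than $4q$.
\end{enumerate}

\paragraph{\finish:} Let $r_1=\lceil\e m\rceil$ and $r_2=\lceil2\eta m\rceil$. Place job $j$ by the first rule that applies.
\begin{enumerate}[(a)]
\item If $p_j\le(\frac12+\e)L_j$, use the $r_1$th least loaded machine.
\item If $p_j\le q$, use the $r_2$th least loaded machine.
\item Use a least loaded machine.
\end{enumerate}

\subsection{Analysis}

We begin with two lemmas that hold for every order. The first says that only the last phase matters.

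\begin{lemma}\label{lem:any}
A job $j$ in a packing phase of scale $q$ starts by $\max\{4q,2L_j\}$, and the makespan is at most $5\,\OPT$. If job $s$ belongs to a sampling phase, then $L_s\le2\eta Q_s$ and all of the jobs $1,\dots,s$ start by $4\eta Q_s$.
\end{lemma}

The second says that \finish preserves light machines.

\begin{lemma}\label{lem:finish}
Every job $j$ placed by \finish starts by $L_j/(1-\e)$. Jobs placed by rule (a) are safe, and so are jobs placed by rule (b) if $\OPT\ge(2-\e)q$. Moreover, suppose that just before some step of \finish at least $k$ machines have load at most $\ell$. Then, within the current phase:
\begin{enumerate}[(i)]
\item if $k\ge r_2$, the next $r_2-1$ jobs placed by rule (c) start by $\ell$;
\item if $k<r_1$, the next $k-r_2$ jobs placed by rules (b) and (c) start by $\ell$.
\end{enumerate}
\end{lemma}

Next we isolate what we need from the random order. For an interval $I$, let $V_j(I)$ be the total size of those of the first $j$ jobs whose size lies in $I$.

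\begin{definition}
An order is \emph{typical} if
\begin{enumerate}
\item[\textup{(T1)}] $|V_j(I)-\frac jnV_n(I)|\le2\eta^7mL_n$ for all $j\le n$ and all intervals $I$, and
\item[\textup{(T2)}] $Q_j=Q_n$ for all $j\ge(1-\e)n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
If $L_n>\eta^2Q_n$, then the order is typical with probability $1-O(\e)$.
\end{lemma}

The hypothesis of this lemma does not depend on the order. Since (T1) holds for all $j$ and $I$ at once, we may apply it at times and to sizes that depend on the entire sequence. The last two lemmas treat a final packing phase according to the length of its sample.

\begin{lemma}\label{lem:short}
Suppose the order is typical and job $n$ belongs to a packing phase whose sample has $s<\eta^3n$ jobs. Then all jobs of this phase are safe.
\end{lemma}

\begin{lemma}\label{lem:long}
Suppose the order is typical and job $n$ belongs to a packing phase whose sample has $s\ge\eta^3n$ jobs. Then all jobs of this phase are safe.
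\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:any}, all jobs up to the end of the last sampling phase complete by $(1+4\eta)\OPT$. If $L_n\le\eta^2Q_n$, job $n$ belongs to a sampling phase, so this covers all jobs. Otherwise the order is typical with probability $1-O(\e)$, and then any remaining jobs are safe by Lemmas~\ref{lem:short} and~\ref{lem:long}. The bound for every order comes from Lemma~\ref{lem:any}. Undoing the rounding costs a factor $1+\e$ in both bounds.
\end{proof}

Lemma~\ref{lem:long} is the main part of the argument and occupies Sections~\ref{sec:templates} and~\ref{sec:online}. Lemma~\ref{lem:typical} is proved in Appendix~\ref{app:typical}. We prove the other three now.

\subsubsection{Proofs of Lemmas~\ref{lem:any} and~\ref{lem:finish}}

For $r\le r_1$, the $r$th least loaded machine has load at most $mL_j/(m-r+1)\le L_j/(1-\e)$ when job $j$ arrives. This gives the first two assertions of Lemma~\ref{lem:finish}. Let $N$ be the number of machines with load at most $\ell$. Placing a job on the $r$th least loaded machine decreases $N$ by at most one, and does not change $N$ if $N<r$. Hence $\min\{N,r_2-1\}$ is decreased only by rule (c), which proves (i). If $k<r_1$, then $\min\{N,k\}$ is decreased only by rules (b) and (c). So $N\ge r_2$ before each of their next $k-r_2$ uses, which proves (ii).

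We turn to Lemma~\ref{lem:any}. Jobs placed by \pack start by $4q$, and any other job $j$ starts by $2L_j$. This gives its first assertion. Now let $s$ belong to a sampling phase whose first job is $r$. We have $L_r\le\eta^2Q_r$, also when $r=1$. If $s>r$, then $L_{s-1}\le\eta Q_{s-1}$. In either case $L_s\le(\eta+\frac1m)Q_s\le2\eta Q_s$, and the jobs $r,\dots,s$ start by $L_s$. A job $j$ in a packing phase of scale $q$ has $L_j>\eta q$. Therefore every job $j<r$ starts by $4L_j/\eta\le4L_r/\eta\le4\eta Q_s$. \qed

\subsubsection{Proof of Lemma~\ref{lem:short}}

Write $L=L_n$ and $n_0=\lceil\eta^3n\rceil>s$. Jobs $n_0$ and $n$ belong to the packing phase, so $L_{n_0}>\eta^2Q_{n_0}$ and $n\ge mL/Q_n>\eta^2m$. By (T1) we have $L_{n_0}\le(\eta^3+\frac1n+2\eta^7)L\le2\eta^3L$. Hence
\[
q\le Q_{n_0}<2\eta L .
\]
Call a job a \emph{giant} if its size exceeds $2\eta L$. There is no giant among the first $n_0$ jobs. By (T1) the giants have total size at most $2\eta^4mL$, so there are at most $\eta^3m$ of them.

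Let $j_1>n_0$ be the first job with $L_{j_1}>6\eta L$. By Lemma~\ref{lem:any} all earlier jobs start by $12\eta L$, so they are safe. When $j_1$ arrives, every machine without a giant therefore has load at most $14\eta L$. Since $L_{j_1}>3q$, all jobs from $j_1$ on are placed by \finish. Those that are not giants use rule (a), and giants use rule (a) or (c). By Lemma~\ref{lem:finish}(i), the jobs placed by rule (c) start by $14\eta L$. So all jobs are safe. \qed

\section{Nested Templates}\label{sec:templates}

This section involves no probability and no online decisions. We are given a finite set of \emph{types} with sizes in $(0,1]$, and we write $x$ both for a type and for its size. We are also given \emph{rates} $\lambda_x\ge0$ with $\sum_xx\lambda_x=1$. One should think of $t\lambda_xm$ as the number of jobs of type $x$ that have arrived when the average load is $t$.

\subsection{Configuration LP}

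A \emph{configuration of capacity $C\ge1$} is a multiset $P$ of types with total size at most $C$. Let $n_x(P)$ be the multiplicity of $x$ in $P$, and define
\[
\LP(C)=\min\Big\{\sum_Py_P\ :\ \sum_Pn_x(P)\,y_P\ge\lambda_x\ \ \forall x,\quad y\ge0\Big\},\qquad \tau(C)=\frac1{\LP(C)},
\]
where $P$ ranges over these configurations. By scaling an optimal solution, we get a random configuration of capacity $C$ that contains in expectation at least $\tau(C)\lambda_x$ copies of each type $x$. We call it an \emph{optimal $C$-packing}. The function $\tau$ is non-decreasing, and
\begin{equation}\label{eq:tau}
C/2\le\tau(C)\le C .
\end{equation}
The upper bound follows by counting volume. The lower bound follows by using the configurations made of $\lfloor C/x\rfloor$ copies of a single type $x$, which are at least half full.

To describe partly filled machines we order the configurations. A \emph{pattern} is a finite sequence of types, whose entries we call \emph{slots}. The \emph{height} of a slot is the total size of the slots up to and including it. A \emph{template} $y$ gives non-negative weights to finitely many patterns, and its \emph{mass} $|y|$ is the total weight. Let $n_x(P,H)$ be the number of slots of type $x$ and height at most $H$ in $P$. The \emph{throughput} of $y$ at height $H$ is
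\[
\theta_y(H)=\min_{x:\,\lambda_x>0}\ \frac1{\lambda_x}\sum_Pn_x(P,H)\,y_P .
\]
It is non-decreasing in $H$ and concave in $y$. An optimal $C$-packing, ordered arbitrarily, is a template of mass $1$ with throughput at least $\tau(C)$ at height $C$.

Let $\Lambda=\{1,1+\e,1+2\e,\dots,2\}$ be the set of \emph{levels}, and let $h(a)=\sum_{x>3a/4}\lambda_x$. The goal of this section is the following dichotomy.

\begin{thm}\label{thm:dichotomy}
At least one of the following holds.
\begin{itemize}
\item \textup{(Nested case)} There is a template $y$ of mass $1$ with $\theta_y(\frac32C)\ge\tau(C)+\gamma$ for all $C\in\Lambda$.
\item \textup{(Saturated case)} There is $a\in\Lambda$ with $h(a)\,\tau(a)\ge1-\delta$.
\end{itemize}
\end{thm}

\subsection{Stacking and compacting configurations}

The nested template will be a mixture of templates with two layers.

\begin{lemma}\label{lem:stack}
For all $K,K'\ge1$ there is a template $Y(K,K')$ of mass $1$ whose throughput is at least
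\[
\tfrac12\tau(K)\ \text{ at height }\max\{1,\tfrac23K\},\qquad \tau(K)\ \text{ at height }K,\qquad \tau(K)+\tau(K')\ \text{ at height }K+K'.
\]
\end{lemma}

\begin{proof}
Let $H=\max\{1,\frac23K\}$. Every configuration of capacity $K$ splits into two parts of size at most $H$. Indeed, if its size exceeds $H$, it has a subset of size in $[H/2,H]$: take a single element of size at least $H/2$ if there is one, and otherwise add elements until $H/2$ is reached. The rest has size at most $K-H/2\le H$.

Draw a configuration from an optimal $K$-packing, split it in this way, and list the two parts in random order. Then append a configuration drawn from an optimal $K'$-packing. Let $Y(K,K')$ be the distribution of the resulting pattern. Each element of the first configuration is in the lower part with probability $\frac12$, and the three bounds follow.
\end{proof}

Next we show that, outside the saturated case, more capacity gives strictly more throughput.

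\begin{lemma}\label{lem:compact}
If $a\ge1$ and $h(a)\,\tau(a)\le1-\delta$, then
\begin{align}
\tau(\tfrac32a)&\ge\tau(a)+\tfrac{\delta}{28},\label{eq:gain1}\\
\tau(\tfrac94a)&\ge\min\{\tau(\tfrac53a),\,2\tau(a)\}+\tfrac{\delta}{42}.\label{eq:gain2}
\end{align}
\end{lemma}

\begin{proof}
We first claim that for $b\ge1$ and $K\ge\frac43b$,
\begin{equation}\label{eq:compact}
\LP(K)\le\tfrac67\LP(b)+\tfrac17W,\qquad\text{where }W=\sum_{x>K-b}\frac{\lambda_x}{\lfloor K/x\rfloor}.
\end{equation}
Multiply an optimal solution for capacity $b$ by $\frac67$. It remains to cover $\lambda_x/7$ for each $x$. If $x>K-b$, use new configurations with $\lfloor K/x\rfloor$ copies of $x$; these have total weight $W/7$. If $x\le K-b$, add $\lfloor(K-b)/x\rfloor$ copies of $x$ to a portion of the scaled solution of weight
\[
\frac{\lambda_x}{7\lfloor(K-b)/x\rfloor}\le\frac{2x\lambda_x}{7(K-b)} .
\]
These weights sum to at most $\frac2{7(K-b)}\le\frac6{7b}\le\frac67\LP(b)$, so the portions can be chosen disjoint. This proves~\eqref{eq:compact}.

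Take $b=a$ and $K=\frac32a$. The types larger than $a/2$ have total rate at most $\LP(a)$, and $\lfloor K/x\rfloor\ge2$ unless $x>\frac34a$. Thus $W\le\frac12\LP(a)+\frac12h(a)\le(1-\frac\delta2)\LP(a)$. We get $\tau(\frac32a)\ge(1+\frac\delta{14})\tau(a)$, and~\eqref{eq:gain1} follows since $\tau(a)\ge\frac12$.

Now take $b=\frac53a$ and $K=\frac94a$, so that $K-b=\frac7{12}a$. Three elements larger than $\frac7{12}a$ do not fit in capacity $b$, so these types have total rate at most $2\LP(b)$. We have $\lfloor K/x\rfloor\ge2$ for all types, and $\lfloor K/x\rfloor\ge3$ unless $x>\frac34a$. Thus $W\le\frac23\LP(b)+\frac16h(a)$. With $w=\min\{\tau(b),2\tau(a)\}\ge\frac12$ we get
\[
\LP(K)\le\frac{20}{21}\LP(b)+\frac{1-\delta}{42}\LP(a)\le\Big(1-\frac\delta{21}\Big)\frac1w,
\]
which gives~\eqref{eq:gain2}.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
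Suppose that neither case holds. Then Lemma~\ref{lem:compact} applies to every level. Define the \emph{gain} of a template $y$ at level $C$ as $G_y(C)=\theta_y(\frac32C)-\tau(C)$; it is at least $-2$. Let $\mathcal F$ be the finite family of templates $Y(K,K')$ with $K\in\Lambda\cup\frac32\Lambda\cup\frac94\Lambda$ and $K'\in\Lambda$. Every mixture of them has gain less than $\gamma$ at some level, and by concavity its gain is at least the corresponding average of gains. By the minimax theorem there is a distribution $\pi$ on $\Lambda$ with
\begin{equation}\label{eq:pi}
\E_{D\sim\pi}\,G_Y(D)<\gamma\qquad\text{for all }Y\in\mathcal F.
\end{equation}

\paragraph{Step 1: the payoffs are squares.}
Let $Y_C=Y(C,C)$. For levels $C\le D$ define
\[
e(C,D)=e(D,C)=\begin{cases}\tau(D)-\tau(C)&\text{if }D\le\frac32C,\\ \tau(D)-2\tau(C)&\text{if }D>\frac32C.\end{cases}
\]
We claim that
\begin{equation}\label{eq:square}
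\tau(C)\,G_{Y_C}(D)+\tau(D)\,G_{Y_D}(C)\ \ge\ \tfrac12\,e(C,D)^2 .
\end{equation}
If $D\le\frac32C$, Lemma~\ref{lem:stack} gives $G_{Y_C}(D)\ge\tau(C)-\tau(D)$ and $G_{Y_D}(C)\ge\tau(D)-\tau(C)$. The left-hand side is then at least $(\tau(D)-\tau(C))^2$. If $D>\frac32C$, then $\frac32D\ge2C$, so both layers of $Y_C$ count at level $D$. Also $\frac32C\ge\frac32\ge\max\{1,\frac23D\}$, so half of the first layer of $Y_D$ counts at level $C$. The left-hand side is then at least
\[
\tau(C)\big(2\tau(C)-\tau(D)\big)+\tau(D)\big(\tfrac12\tau(D)-\tau(C)\big)=\tfrac12\big(\tau(D)-2\tau(C)\big)^2 .
\]

\paragraph{Step 2: $\pi$ is concentrated on two values of $\tau$.}
Take the expectation of~\eqref{eq:square} over independent $C,D\sim\pi$. By~\eqref{eq:pi} and $\tau\le2$ we get $\E\,e(C,D)^2\le8\gamma$. So some level $C^*$ has $\E_{D\sim\pi}\,e(C^*,D)^2\le8\gamma$. Let $\xi=\delta/1000$ and
\[
Z=\{D\in\Lambda:|e(C^*,D)|\le\xi\}.
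\]
Then $C^*\in Z$, and Markov's inequality gives $\pi(\Lambda\setminus Z)\le8\gamma/\xi^2\le\xi$.

Since $(\frac32)^2>2$, the set $Z$ cannot contain both a level below $\frac23C^*$ and a level above $\frac32C^*$. If it contains levels below $\frac23C^*$, let $Z_1$ consist of them, let $Z_2=Z\setminus Z_1$, and put $v=\tau(C^*)/2$. Otherwise let $Z_2$ consist of its levels above $\frac32C^*$, let $Z_1=Z\setminus Z_2$, and put $v=\tau(C^*)$. Either way $Z_1\ne\emptyset$, and
\begin{equation}\label{eq:clusters}
|\tau(D)-v|\le\xi\ \text{ for }D\in Z_1,\qquad |\tau(D)-2v|\le\xi\ \text{ for }D\in Z_2 .
\end{equation}

\paragraph{Step 3: one template beats both values.}
Let $a=\min Z_1$ and $b=\min Z_2$, with $b=\infty$ if $Z_2$ is empty. Put $v'=v-\xi+\frac\delta{84}$. We find $Y\in\mathcal F$ with $\theta_Y(\frac32a)\ge v'$ and $\theta_Y(\frac32b)\ge2v'$.
\begin{itemize}
\item If $b\ge\frac53a$, take $Y=Y(\frac32a,a)$. By~\eqref{eq:gain1} its throughput is at least $\tau(a)+\frac\delta{28}\ge v'$ at height $\frac32a$, and at least $2\tau(a)+\frac\delta{28}\ge2v'$ at height $\frac52a\le\frac32b$.
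\item If $\frac32a\le b<\frac53a$, take $Y=Y(\frac94a,1)$. Both $\tau(\frac53a)\ge\tau(b)$ and $2\tau(a)$ are at least $2v-2\xi$, so~\eqref{eq:gain2} gives $\tau(\frac94a)\ge2v'$. Half of this is available at height $\frac32a$, and all of it at height $\frac94a\le\frac32b$.
\item If $b<\frac32a$, take $Y=Y(\frac32b,1)$. By~\eqref{eq:gain1} applied to $b$ we have $\tau(\frac32b)\ge2v'$. Half of this is available at height $b<\frac32a$, and all of it at height $\frac32b$.
\end{itemize}
By~\eqref{eq:clusters}, $G_Y(D)\ge\frac\delta{84}-3\xi\ge8\xi$ for every $D\in Z$. Hence $\E_{D\sim\pi}G_Y(D)\ge8\xi(1-\xi)-2\xi>\gamma$, contradicting~\eqref{eq:pi}.
\end{proof}

\section{Following the Templates Online}\label{sec:online}

In this section we define \pack and prove Lemma~\ref{lem:long}. Consider a packing phase whose sample has $s$ jobs, and rescale so that $q=1$. Then $\OPT\ge1$ and $\eta<L_s\le2\eta$. The definition of \pack uses only the jobs seen so far. \emph{In the analysis we assume the hypotheses of Lemma~\ref{lem:long}}: the order is typical, the phase contains job $n$, and $s\ge\eta^3n$.

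\subsection{Learning and laying out a template}

A job is \emph{tiny} if its size is at most $\e^2$, and an \emph{outlier} if its size exceeds $1$. Each power of $1+\e$ in $(\e^2,1]$ is a type. The tiny jobs belong to one additional type, the \emph{block} type, which has size $\e$. There are at most $\e^{-2}$ types. We define the rates and a \emph{clock} by
\[
\lambda_x=\frac{\text{total size of the sample jobs of type }x}{x\cdot mL_s},\qquad t_j=\frac js\,L_s .
\]
The sample has no outliers, so $\sum_xx\lambda_x=1$. Each job advances the clock by $L_s/s\le1/m$.

Let $N_x(i,j)$ be the total size of the jobs of type $x$ among $i+1,\dots,j$, divided by $x$. Except for the block type, this is the number of such jobs. The sample predicts these quantities.

\begin{lemma}\label{lem:predict}
There are at most $\eta m$ outliers. For all $0\le i\le j\le n$ we have $|L_j-t_j|\le\eta$ and
\[
\sum_x\big|N_x(i,j)-\lambda_x(t_j-t_i)\,m\big|\le\eta m .
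\]
\end{lemma}

\begin{proof}
By (T1), $2\eta\ge L_s\ge(\eta^3-2\eta^7)L_n$, so $L_n\le4/\eta^2$. Using (T1) at $j$ and at $s$, for every interval $I$ we get
\[
\Big|V_j(I)-\frac jsV_s(I)\Big|\le2\eta^7mL_n\Big(1+\frac js\Big)\le16\eta^2m .
\]
The choices $I=(1,\infty)$ and $I=(0,\infty)$ give the first two statements. If $I$ is the range of sizes of the jobs of type $x$, then $\frac jsV_s(I)=x\lambda_xt_jm$. So each term of the sum is at most $32\eta^2m/\e^2$, and the sum is at most $32\eta^2m/\e^4\le\eta m$.
\end{proof}

The clock also certifies lower bounds on $\OPT$.

\begin{lemma}\label{lem:opt}
If $C\in\Lambda$ and $t_j>\tau(C)+\gamma/2$ for some $j\le n$, then $\OPT>C-\e$.
\end{lemma}

\begin{proof}
Suppose $\OPT\le C-\e$. Restrict an optimal schedule to the non-outliers among the first $j$ jobs. On each machine replace the tiny jobs, of total size $w$ say, by $\lceil w/\e\rceil$ blocks. This gives $m$ configurations of capacity $C$ that together contain at least $N_x(0,j)$ copies of each type $x$. By Lemma~\ref{lem:predict}, adding singleton configurations of total weight at most $\eta m$ covers $\lambda_xt_jm$ for every $x$. Hence $t_j\LP(C)\le1+\eta$, so $t_j\le\tau(C)+2\eta$, a contradiction.
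\end{proof}

\paragraph{The machines after the sample.}
Call a machine \emph{fresh} if it holds no non-tiny job of the sample. By Lemma~\ref{lem:any} all sample jobs start by $4\eta<\e^2$. So after the sample, \emph{every machine holds at most one non-tiny job, together with tiny jobs of total size at most $\e$}. At most $mL_s/\e^2\le\gamma m/100$ machines are not fresh.

\paragraph{Using a template.}
Let $y$ be a template with at most $\e^{-4}$ patterns. To \emph{lay out $y$ at density $\mu$}, we designate $\lceil\mu my_P\rceil$ machines for each pattern $P$. For each type we designate $\lceil2\eta m\rceil$ further machines with a single slot of that type. In total this takes at most
\begin{equation}\label{eq:layout}
\mu|y|m+\gamma m/100
\end{equation}
machines. Jobs that are \emph{sent to the layout} are placed as follows. A non-tiny job takes a free slot of its type of least height. Tiny jobs are put into a current block slot until their total size there reaches $\e$. When there is no current block slot or it is full, the next tiny job takes a free block slot of least height. Outliers are never sent to a layout.

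\begin{lemma}\label{lem:follow}
Suppose the jobs sent to the layout are among $i+1,\dots,j$, where $t_j-t_i\le\mu\,\theta_y(H)$ and $H\ge1$. Then they all find slots, and they add at most $(1+\e)H$ to the load of any machine.
\end{lemma}

\begin{proof}
They need at most $N_x(i,j)+1\le\lambda_x(t_j-t_i)m+2\eta m$ slots of type $x$. The layout has at least this many of height at most $H$. So only slots of height at most $H$ are used, and on each machine their sizes sum to at most $H$. A block slot receives less than $\e+\e^2$, which accounts for the factor $1+\e$.
\end{proof}

\paragraph{\pack:}
Compute the rates, and compute $\tau(C)$ for all $C\in\Lambda$. Test whether the nested case of Theorem~\ref{thm:dichotomy} holds. If it does, run the algorithm of Section~\ref{sec:nested}. Otherwise run the algorithm of Section~\ref{sec:saturated}.

\medskip
Slots above height $3$ are irrelevant, so the test is an LP with $\exp(O(\e^{-2}\log\frac1\e))$ variables. It has one constraint for each pair of a type and a level, and one for the mass. A basic solution therefore uses at most $\e^{-4}$ patterns. Likewise, we take optimal packings with at most $\e^{-2}$ configurations.

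Both algorithms below end before the clock reaches $\frac83$, so $L_j<3$ while they run. The analyses show, job by job, that their instructions can be carried out and that every job starts before time $4$. Thus \pack is not stopped early. When we analyze a part of an algorithm, we assume that the input reaches that part.

\subsection{The nested case}\label{sec:nested}

\paragraph{Algorithm.}
Lay out the template $y$ of Theorem~\ref{thm:dichotomy} at density $\mu=1-\gamma/8$ on fresh machines. While $t_j\le\tau(2)+\gamma/2$, send job $j$ to the layout, unless it is an outlier. Give each outlier its own fresh machine outside the layout. Stop when the clock passes this bound.

\paragraph{Analysis.}
By~\eqref{eq:layout}, at least $\gamma m/10$ fresh machines remain outside the layout. This suffices for the outliers, which start by $\e$ and are safe.

Let $j$ be sent to the layout, and let $C$ be the least level with $t_j\le\tau(C)+\gamma/2$. We have
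\[
\mu\,\theta_y(\tfrac32C)\ge(1-\gamma/8)(\tau(C)+\gamma)\ge\tau(C)+\gamma/2 .
\]
By Lemma~\ref{lem:follow}, job $j$ completes by $\e+\frac32(1+\e)C$. If $C=1$, then $C\le\OPT$. Otherwise Lemma~\ref{lem:opt} applies to the level $C-\e$ and gives $C<\OPT+2\e$. In both cases $j$ is safe.

If \finish is reached, then $\OPT>2-\e$ by Lemma~\ref{lem:opt}. So jobs placed by rules (a) and (b) are safe. When \finish begins, at least $\gamma m/10-\eta m\ge r_2$ machines have load at most $\e$. Rule (c) places only outliers, and there are at most $\eta m\le r_2-1$ of these. By Lemma~\ref{lem:finish}(i) they start by $\e$. This proves Lemma~\ref{lem:long} in the nested case.

\subsection{The saturated case}\label{sec:saturated}

Fix $a\in\Lambda$ with $h(a)\tau(a)\ge1-\delta$. Since $h(a)>0$ we have $a<\frac43$. Let $T=\tau(a)\in[\frac12,a]$, and let $y$ be an optimal $a$-packing. We measure time in units of $T$, setting
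\[
u_j=t_j/T,\qquad \nu_x=T\lambda_x .
\]
In the rest of the section, ``rate'' refers to $\nu$. We have $u_s\le4\eta$, and each job advances $u$ by at most $2/m$.

Call a size \emph{large} if it exceeds $\frac12$, and \emph{heavy} if it exceeds $\frac34a$. If a configuration of $y$ has a heavy slot, its other slots have total size less than $a/4<\frac13$. The configurations with a heavy slot have weight at least $Th(a)\ge1-\delta$. Each remaining configuration has at most two large slots. Therefore
\begin{equation}\label{eq:heavy}
1-\delta\le\sum_{x\text{ heavy}}\nu_x\le1,\qquad \sum_{x\text{ large, not heavy}}\nu_x\le2\delta .
\end{equation}

Let $x_0$ be the smallest heavy type with $\nu_{x_0}\ge\rho$. It exists because there are at most $\e^{-2}$ types. A large size is \emph{low} if it is less than $x_0$, and \emph{high} otherwise; in particular outliers are high. The heavy types below $x_0$ have total rate at most $\rho/\e^2=\e^6$, so
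\begin{equation}\label{eq:low}
\sum_{x\text{ low}}\nu_x\le2\e^6,\qquad \sum_{x\text{ high}}\nu_x\ge1-2\e^6 .
\end{equation}

\subsubsection{Algorithm}

Obtain $y'$ from $y$ by breaking every configuration without a heavy slot into single-slot patterns. Then $\theta_{y'}(a)\ge T$ and $|y'|\le1+2\delta/\e^2$. Lay out $y'$ at density $1-\alpha$ on a set $\mathcal M$ of fresh machines. The \emph{pool} consists of the fresh machines outside $\mathcal M$ that have not received a job in this phase. A machine outside $\mathcal M$ is \emph{solo} if it holds exactly one non-tiny job and that job is large. The size of that job is the \emph{value} of the machine. The jobs are placed in three stages, after which \pack stops.

\begin{description}
\item[Stage 1 ($u_j\le1-\alpha$).] Put each low job, each outlier, and each of the first $\lceil\rho m/2\rceil$ jobs of size $x_0$ in this stage on a pool machine. Send all other jobs to the layout.
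\item[Stage 2 ($1-\alpha<u_j\le1+3\delta$).] Place large jobs by \placelarge. Put any other job on the least loaded among those machines of $\mathcal M$ that hold a large job.
\item[Stage 3 ($1+3\delta<u_j\le2-\beta$).] At the start of the stage, lay out $y$ at density $1-\beta$ on machines of $\mathcal M$ whose load is at most $a+4\e$. Place outliers by \placelarge, and send all other jobs to the new layout.
\end{description}

\paragraph{\placelarge:} Place job $j$ by the first step that applies.
\begin{enumerate}
\item If some machine holds no large job, use such a machine. If $j$ is low, choose it in the pool. If $j$ is high, choose it outside the pool if possible.
\item If $p_j\le\frac32Q_j-1$, use a solo machine of value $x_0$.
\item Use a solo machine of smallest value.
\end{enumerate}

\subsubsection{Analysis}

All job counts below come from Lemma~\ref{lem:predict} together with~\eqref{eq:heavy} and~\eqref{eq:low}. During \pack, machines outside $\mathcal M$ receive only large jobs. Hence the load of a solo machine exceeds its value by at most $\e$.

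\begin{claim}\label{cl:pool}
The pool is non-empty whenever the algorithm asks for a pool machine.
\end{claim}

\begin{proof}
By~\eqref{eq:layout}, $|\mathcal M|\le(1-\alpha+\rho)m$. So the layout fits, and the pool starts with at least $\alpha m/2$ machines. Consider the low jobs of Stages 1 and 2, the outliers, and the $\lceil\rho m/2\rceil$ selected jobs of size $x_0$. Together they number at most $3\e^6m<\alpha m/2$. No other job takes a pool machine until every machine outside the pool holds a large job. From then on, the machines without a large job are exactly the pool machines, and Step 1 applies only if there is one.
\end{proof}

\begin{claim}\label{cl:stage1}
The jobs of Stage 1 are safe. At the end of the stage:
\begin{enumerate}[(i)]
\item every machine of $\mathcal M$ has load at most $a+3\e$;
\item every machine holds at most one large job, and those holding none have load at most $\frac12+2\e$;
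\item at least $(1-2\alpha)m$ machines of $\mathcal M$ hold a large job, and at least $\rho m/2$ machines are solo with value $x_0$.
\end{enumerate}
\end{claim}

\begin{proof}
Lemma~\ref{lem:follow} with $H=a$ bounds the loads in $\mathcal M$ by $\e+(1+\e)a\le a+3\e<\frac32$. Jobs on pool machines start by $\e$. This gives safety and (i). Every pattern of the layout has at most one large slot, and its slots that are not large have total size at most $\frac12$. Every machine outside $\mathcal M$ holds at most one non-tiny job. This gives (ii).

During the stage $u$ advances by at least $1-\alpha-5\eta$. So at least $\lceil\rho m/2\rceil$ jobs of size $x_0$ arrive. The number of high jobs sent to the layout is at least
\[
(1-2\e^6)(1-\alpha-5\eta)m-\eta m-\lceil\rho m/2\rceil\ge(1-2\alpha)m,
\]
and they go to distinct machines. This gives (iii).
\end{proof}

\paragraph{Stage 2.}
By Claim~\ref{cl:stage1}(iii), a job $j$ that is not large starts by $L_j/(1-2\alpha)$. Its size is at most $\frac12\le\frac12\OPT$, so it is safe. Such jobs never go to a machine without a large job. So a job placed by Step 1 of \placelarge starts by $\frac12+2\e$, and it is safe too. By construction and Claim~\ref{cl:pool}, we have the following exact property:
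\begin{equation}\tag{$*$}\label{eq:exact}
\parbox{0.86\textwidth}{\emph{The first $m$ large jobs of the input go to distinct machines, and each low job among them makes its machine solo.}}
\end{equation}

At most $(1+2\delta)(1+3\delta)m+2\eta m\le(1+6\delta)m$ large jobs arrive up to the end of Stage 2. Counting also the outliers of Stage 3, Steps 2 and 3 are used at most $7\delta m$ times. During \pack a solo machine receives a further job only through these steps. Hence \emph{at least $\rho m/4$ solo machines of value $x_0$ remain until \pack stops}. In particular Steps 2 and 3 can be carried out, and their jobs start by $x_0+\e\le1+\e$. A job placed by Step 2 completes by $\frac32Q_j+\e$, so it is safe. Step 3 is where we need~\eqref{eq:exact} and (T2).

\begin{claim}\label{cl:step3}
If Step 3 places a job $j$, in Stage 2 or 3, on a machine of value $z$, then $z+p_j\le\frac32\OPT$. In particular $j$ is safe.
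\end{claim}

\begin{proof}
Suppose $z+p_j>\frac32\OPT$. Since $p_j\le\OPT$, we have $\frac12\OPT<z\le x_0\le1$. So the whole input has at most $m$ high jobs. By~\eqref{eq:low} this means $(1-2\e^6)u_n-\eta\le1$, and thus $u_n\le1+\alpha$. Every job $i$ after Stage 1 therefore has
\[
\frac in=\frac{u_i}{u_n}>\frac{1-\alpha}{1+\alpha}\ge1-\e,
\]
and (T2) gives $Q_i=Q_n$. It follows that all jobs placed by Step 3, including $j$, are larger than $\max\{\frac12,\frac32Q_n-1\}$.

When $j$ arrives, every machine holds a large job. Suppose the first large job of some machine is smaller than $z$. That job is low, so by~\eqref{eq:exact} the machine was solo. By the choice of $z$ it is no longer solo, and Step 2 does not use machines of value below $x_0$. So the machine has received a job by Step 3. In summary, \emph{before $j$ is placed, every machine holds a job of size at least $z$, or it holds two large jobs of which one was placed by Step 3.}

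\smallskip\noindent\textbf{Case 1: $\OPT<z+\frac12$.}
Give weight $1$ to the jobs of size at least $z$, and weight $\frac12$ to the other large jobs. Counting $j$, the total weight exceeds $m$. So some machine of the optimal schedule has weight more than $1$. It holds three large jobs, or a job of size at least $z$ together with another large job. Its load exceeds $\min\{\frac32,z+\frac12\}=z+\frac12$, a contradiction.

\smallskip\noindent\textbf{Case 2: $\OPT\ge z+\frac12$.}
Then $Q_n\ge p_j>\frac32\OPT-z\ge\frac12\OPT+\frac12$. Using $\OPT\ge1$, we get
\[
\tfrac32Q_n-1>\tfrac34\OPT-\tfrac14\ge\tfrac12\OPT .
\]
So every machine holds a job larger than $\frac12\OPT$, and $j$ is one more such job. But the input cannot contain $m+1$ such jobs.
\end{proof}

\paragraph{Stage 3.}
The last job of Stage 2 has $u\ge1+2\delta$. By then at least $(1-\delta)(1+2\delta)m-\eta m>m$ heavy jobs have arrived. Hence
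\begin{equation}\label{eq:optjump}
\OPT>\tfrac32a,
\end{equation}
and Step 1 of \placelarge no longer applies. The outliers of Stage 3 thus go to solo machines, and we have seen that they are safe.

The jobs of Stage 2 have total size at most $(T(\alpha+4\delta)+2\eta)m\le2\alpha m$. So at most $2\alpha m/\e=2\e^4m$ machines gain more than $\e$ in that stage. By Claim~\ref{cl:stage1}, at least $(1-3\e^4)m$ machines of $\mathcal M$ have load at most $a+4\e$ when Stage 3 begins. By~\eqref{eq:layout} the new layout fits, and it leaves at least
\[
k:=\lceil(\beta-4\e^4)m\rceil
\]
of these machines untouched until \pack stops. During Stage 3, $u$ advances by at most $1-\beta$. By Lemma~\ref{lem:follow}, the jobs sent to the layout complete by $a+4\e+(1+\e)a\le2a+6\e$. They are safe by~\eqref{eq:optjump}.

\paragraph{Jobs placed by \finish.}
If \finish is reached, then $u_n>2-\beta$. So there are more than $m$ high jobs, and $\OPT\ge2x_0$. Jobs placed by rule (a) are always safe. When \finish begins, at least $\rho m/4\ge r_2$ solo machines have load at most $x_0+\e\le\frac12\OPT+\e$. By Lemma~\ref{lem:finish}(i), the at most $\eta m$ jobs placed by rule (c) start by this time, so they are safe.

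Jobs placed by rule (b) are safe if $\OPT\ge2$, so assume $\OPT<2$. Three heavy jobs have total size more than $2$, so the input has at most $2m$ heavy jobs. By~\eqref{eq:heavy} this gives $u_n\le2+3\delta$. Thus $u$ advances by at most $\beta+4\delta$ during \finish. Every job $j$ placed by \finish has $L_j\ge(2-\beta)T-\eta$, so a job that does not qualify for rule (a) has size more than
\[
(\tfrac12+\e)\big((2-\beta)T-\eta\big)\ge(1+\e)T .
\]
Since $\sum_xx\nu_x=T$, the types of such size have total rate at most $1/(1+\e)$. Including the outliers, rules (b) and (c) are therefore used at most
\[
\frac{\beta+4\delta}{1+\e}\,m+2\eta m\ \le\ \Big(\beta-\frac{\e^3}2\Big)m\ \le\ k-r_2
\]
times. As $k<r_1$, Lemma~\ref{lem:finish}(ii) shows that the jobs placed by rule (b) start by $a+4\e$. They complete by $2a+4\e$, and are safe by~\eqref{eq:optjump}.

\medskip
This proves Lemma~\ref{lem:long} in the saturated case, and completes the proof of Theorem~\ref{thm:main}.

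\newpage
\appendix
\noindent{\LARGE\bf Appendix}

\section{Lower Bound}\label{app:lower}

The bound $\frac32$ for deterministic algorithms in random order is due to Albers and Janke~\cite{AJ20}. Here we verify the version stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let each job have size $2$ with probability $1/m$, and size $1$ otherwise. Let $\omega$ be the probability that the algorithm, when given $m$ unit jobs, puts them on distinct machines.

For $n=m$, all jobs have size $1$ with probability $(1-\frac1m)^m\ge\frac14$. Then $\OPT=1$, and the makespan is at least $2$ with conditional probability $1-\omega$.

For $n=2m-1$, consider the event that the first $m$ jobs have size $1$ and exactly one later job has size $2$. It has probability $(1-\frac1m)^{2m-1}\ge\frac1{16}$. Then $\OPT=2$, and the makespan is at least $3$ with conditional probability at least $\omega$.

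Since $\max\{\frac{1-\omega}4,\frac\omega{16}\}\ge\frac1{20}$, one of the two values of $n$ is as required. Given the multiset of sizes, the order is uniformly random, so the last statement of the theorem follows by averaging.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:main}}\label{app:typical}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
A fixed largest job is among the first $\lceil(1-\e)n\rceil$ jobs with probability at least $1-\e$. This gives (T2).

For (T1), let $\kappa=\eta^7$ and let $S=mL_n$ be the total size. The hypothesis gives $Q_n\le S/(\eta^2m)\le\kappa S/8$, and hence $n\ge8/\kappa$. Sort the jobs by size, breaking ties in a fixed way. Let $X(j,k)$ be the total size of those of the $k$ smallest jobs that are among the first $j$ arrivals. Then $X(n,k)$ is deterministic, and $\E X(j,k)=\frac jnX(n,k)$. The indicators that different jobs are among the first $j$ arrivals have non-positive covariance. Therefore
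\[
\mathrm{Var}\,X(j,k)\le\sum_ip_i^2\le Q_nS\le\frac{S^2}{\eta^2m}.
\]

Choose $O(1/\kappa)$ values of $j$, including $0$ and $n$, with gaps at most $\kappa n/4$. Choose $O(1/\kappa)$ values of $k$, including $0$ and $n$, such that $X(n,k)$ grows by at most $\kappa S/4$ from one to the next. Both choices are possible by the bounds on $n$ and $Q_n$. By Chebyshev's inequality and a union bound, with probability
\[
1-O\Big(\frac1{\kappa^4\eta^2m}\Big)=1-O(\eta)
\]
we have $|X(j,k)-\E X(j,k)|\le\kappa S/2$ at all points of this grid. Both $X$ and $\E X$ are non-decreasing in each argument, and $\E X$ varies by at most $\kappa S/2$ on a cell of the grid. So on this event $|X(j,k)-\E X(j,k)|\le\kappa S$ for all $j$ and $k$. Finally, for every interval $I$ there are $k\le k'$ such that $V_j(I)=X(j,k')-X(j,k)$ for all $j$. This gives (T1).
\end{proof}

\end{document}
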